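\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tW}{\widetilde W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sag}{sag}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Refine}{Refine}
\title{Tolerant Testing of Image Convexity in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the time needed to approximate, within additive error $\eps$, the distance from a black and white image to the nearest convex image. We give an algorithm that reads the optimal number $O(\eps^{-2})$ of random pixels and runs in time $\tO(\eps^{-14/5})$. It also yields a proper agnostic learner for planar convex sets under the uniform distribution. The previous running times were $O(\eps^{-8})$, due to Berman, Murzabulatov and Raskhodnikova, and $\tO(\eps^{-5})$, due to Eden, Glinskih and Raskhodnikova.

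We also give evidence that the running time cannot match the sample size. Time $O(\eps^{-15/7+c})$ for some $c>0$ would give, by a combinatorial reduction, an algorithm for 5-Clique that is polynomially faster than exhaustive search. Under the combinatorial clique hypothesis, the best exponent of a combinatorial algorithm therefore lies between $15/7$ and $14/5$.
\end{abstract}

\section{Introduction}

A tolerant tester~\cite{PRR} distinguishes objects that are close to a property from objects that are far from it. Tolerance matters in the testing of images~\cite{Ras}, since a picture of a convex object is rarely exactly convex. Berman, Murzabulatov and Raskhodnikova~\cite{BMR} showed that the distance from an $n\times n$ image to convexity can be approximated within $\eps>n^{-1/6}$ from $O(\eps^{-2}\log\frac1\eps)$ random pixels in time $O(\eps^{-8})$. They asked for a faster algorithm.

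Eden, Glinskih and Raskhodnikova~\cite{EGR} reduced the time to $\tO(\eps^{-5})$, using more samples. They asked whether a fast algorithm can have optimal sample size, and whether the gap between time and sample size is inherent. For half-planes the two agree up to logarithmic factors~\cite{MP}.

\subparagraph{Our results.}
Table~\ref{tab} lists the bounds. Our algorithm works for all $\eps\ge C/n$, where $C$ is a constant, and its sample size matches the lower bound $\Omega(\eps^{-2})$ noted in~\cite{BMR}. Our hardness result applies even to algorithms that query pixels adaptively.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}
\hline
& Samples & Time\\\hline
\cite{BMR} & $O(\eps^{-2}\log\frac1\eps)$ & $O(\eps^{-8})$\\
\cite{EGR} & $\tO(\eps^{-5/2})$ & $\tO(\eps^{-5})$\\
Theorem~\ref{thm:main} & $O(\eps^{-2})$ & $\tO(\eps^{-14/5})$\\\hline
Corollary~\ref{cor:lower} (conditional, combinatorial algorithms) & any & at least $\eps^{-15/7+o(1)}$\\\hline
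\end{tabular}
\caption{Approximating the distance to convexity within $\eps$.}
\label{tab}
\end{table}

The algorithm traces the boundary of a convex set by dynamic programming. To make the boundary close up, it repeats the computation from $\tO(1/\eps)$ starting positions. There are $\eps^{-2}$ distinguishable lines at precision $\eps$, so a subcubic algorithm cannot consider them all in each repetition. We therefore let the table depend on the image. An $L^2$ estimate shows that, in most thin tubes, the error of a boundary curve is nearly an affine function of the curve. We refine only the other tubes, and obtain a table of size $\tO(\eps^{-9/5})$. The main difficulty is that coarse tubes cannot certify convexity at a shallow corner. We show that some near-optimal polygon has no corner too shallow for its tubes.

The hardness result uses the same two features. Many thin tubes can overlap in one image without interfering, which lets us draw a large directed graph in it. A convex boundary must close up, so a good boundary is a cycle of that graph.

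\subparagraph{Comparison to other related work.}
The plan of optimizing over reference polygons by dynamic programming comes from~\cite{BMR}. Trying all starting positions is standard for optimal polygons on point sets~\cite{EORW}, and Raphael and Geman~\cite{RG} used coarse-to-fine dynamic programming to find a convex set around a given point. Our tubes are a variant of the multiscale families of Donoho and Huo~\cite{DH} and Arias-Castro, Donoho and Huo~\cite{ADH}. Lemma~\ref{lem:heavy} is a form of the classical $L^2$ smoothing of the Radon transform, combined with the Rademacher--Menshov decomposition. Lemma~\ref{lem:polygon} uses the idea of Ekeland's variational principle~\cite{Eke}. The sample bound follows from classical entropy estimates, and we claim no novelty for it.

Ferreira Pinto, Palit and Raskhodnikova~\cite{FPR} related the time complexity of distribution-free distance approximation for halfspaces to $k$-SUM. Our reduction is confined to the uniform distribution in the plane. It uses the encoding of cliques as cycles from~\cite{LVW}, and random routing in the spirit of~\cite{VB}.

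\subparagraph{Open questions.}
We do not determine the optimal exponent. Also, ``combinatorial'' has its usual informal meaning~\cite{ABV}: it excludes fast matrix multiplication, which does speed up 5-Clique. Our algorithm is combinatorial. Our reduction does not rule out an algebraic algorithm with running time $\tO(\eps^{-2})$.

\subparagraph{Organization.}
Section~\ref{sec:def} sets up the coordinates used in both proofs. Section~\ref{sec:alg} contains the algorithm and the learner, and Section~\ref{sec:lower} the reduction.

\section{Definitions and Notation}\label{sec:def}

\subparagraph{Images and tasks.}
An image is an $n\times n$ array of black and white pixels. It is \emph{convex} if no white pixel lies in the convex hull of the black ones. Let $\dist(M,M')$ be the fraction of pixels on which $M$ and $M'$ differ, and let $d_M$ be its minimum over convex $M'$. An \emph{$\eps$-additive distance approximation algorithm} returns $d_M\pm\eps$ with probability at least $2/3$. It gives an $(\eps_1,\eps_2)$-tolerant tester whenever $\eps_2-\eps_1>2\eps$. It is \emph{uniform} if it sees only independent uniformly random pixels. We count arithmetic operations, rounding and elementary functions at unit cost, and $\tO$ hides powers of $\log(1/\eps)$.

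\subparagraph{Weights.}
For a function $f$ on the plane write $f(K)=\int_Kf$. Regard the pixels as squares tiling $[0,1]^2$, and let $f_M$ be $1$ on black pixels, $-1$ on white pixels and $0$ elsewhere. Let $M_K$ be the image whose black pixels are those with centers in $K$. The convex images are exactly the $M_K$ with $K$ convex. The boundary of a convex set meets $O(n)$ pixels, so
\begin{equation}\label{eq:dist}
\dist(M,M_K)=b_M-f_M(K)\pm O(1/n),
\end{equation}
where $b_M$ is the fraction of black pixels.

\subparagraph{Polar coordinates.}
Let $\T=\mathbb R/2\pi\Z$. The pair $(x,y)\in\T\times(0,\infty)$ denotes the point $(\cos x,\sin x)/y$, and the area element is $y^{-3}\,dx\,dy$. A \emph{line} is a function $\ell(x)=a\cos x+b\sin x$. Its norm $\|\ell\|=\sqrt{a^2+b^2}$ equals $\sqrt{\ell(x)^2+\ell'(x)^2}$ for every $x$. We call $\ell(x)$ and $\ell'(x)$ its \emph{height} and \emph{slope} at $x$.

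A convex body with the origin in its interior has the form $K_g=\{y\ge g(x)\}$, where $g$ is a supremum of lines. We call such a function $g$ \emph{convex}. A positive continuous $g$ is convex if and only if $\mu_g=g''+g$ is a nonnegative measure. The mass of $\mu_g$ is $\int g$, and all lines below $g$ have norm at most $\max g$. A \emph{polygon} is a maximum of finitely many lines. At a vertex $q$ its line changes by $\alpha\sin(x-q)$, where $\alpha=\mu_g(\{q\})$ is the \emph{turn} at $q$. The \emph{chord} of $g$ over an interval shorter than $\pi$ is the line that agrees with $g$ at both ends.

The \emph{chart} at $c$ is the substitution $t=\tan(x-c)$, $z=y/\cos(x-c)$, for $|x-c|\le 3/2$. It has bounded distortion, with $1/\cos(x-c)<15$. It turns lines into affine functions, and convex functions into convex functions in the ordinary sense. We often use the following consequence: if a line has $|\ell|\le h$ at two points at distance $d\le3$, then $|\ell|\le15h$ between them and $\|\ell\|=O(h/d)$.

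\section{Faster Distance Approximation for Convexity}\label{sec:alg}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for $\eps\in[C/n,1/4)$, convexity has a uniform $\eps$-additive distance approximation algorithm that takes $O(\eps^{-2})$ samples and runs in time $\tO(\eps^{-14/5})$.
\end{theorem}

We may assume that $\eps$ is below any fixed constant. Let $\Lambda$ be a large constant multiple of $\log(1/\eps)$. ``With high probability'' means with failure probability at most a large constant power of $\eps$.

Most of the proof concerns the case where the best convex set is roughly round. Let $F:\T\times\mathbb R\to[-1,1]$ vanish unless $1\le y\le20$, and suppose that we can evaluate it in constant time. Put
\[
W_J(g)=\int_J\int_0^{g(x)}F(x,y)\,dy\,dx,\qquad W=W_\T.
\]
Note that $|W_J(g_1)-W_J(g_2)|\le\int_J|g_1-g_2|$. Let $\sigma$ be $2\pi$ divided by a power of two, and suppose that $\delta=\sigma^2$ lies in $[\eps^2,\Lambda^{-4}]$.

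\begin{proposition}\label{prop:round}
In time $\tO(\delta^{-14/5})$ one can compute a number $V$ and, unless $V=-\infty$, a polygon $g$ with values in $[1,20]$, such that with high probability:
\begin{enumerate}
\item $V\le W(g)+O(\delta)$;
\item if the maximum of $W$ over convex functions with values in $[1,20]$ is attained by some $g^*$ with values in $[2,16]$, then $V\ge W(g^*)-O(\Lambda\delta)$.
\end{enumerate}
\end{proposition}

\subsection{Reference tubes}

\emph{Columns} are the multiples of $\sigma$. \emph{Dyadic lengths} are the numbers $2^i\sigma\le\pi$ with $i\ge0$. A \emph{segment} $(J,k)$ consists of an interval $J$ between two columns, with $0<|J|\le2.95$, and a line with $\|k\|\le17$. Its \emph{scale} is the least dyadic length that is at least $|J|$.

\begin{definition}[Tubes]
Let $\lambda$ be a dyadic length, let $w\le\lambda$ be a power of two, and put $\gamma=w/\lambda$. A \emph{tube} of \emph{scale} $\lambda$, \emph{width} $w$ and \emph{resolution} $\gamma$ is a pair $Q=(I,\ell)$ as follows. The interval $I$ has endpoints in $\max(\sigma,\lambda/256)\Z$ and length in $[\lambda/2,\min(2\lambda,3)]$. The line $\ell$, called the \emph{axis}, satisfies $\|\ell\|\le20$, $\ell(c)\in w\Z$ and $\ell'(c)\in\gamma\Z$, where $c$ is the midpoint of $I$. The tube \emph{fits} a segment $(J,k)$ of scale $\lambda$ if $J\subseteq I$ and $|k-\ell|\le w$ on $I$.
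\end{definition}

There are $O(w^{-2})$ tubes with a given $(\lambda,w)$. By rounding, every segment is fitted by a tube of each allowed width. Let $w_*(\lambda)$ be the largest power of two not exceeding $\delta^{2/3}\lambda^{1/3}$.

For a tube with $w\le w_*(\lambda)$, put $Z=[-500w,500w]$ and
\[
G_z(x)=\cos(x-c)\,F\big(x,\ell(x)+z\cos(x-c)\big).
\]
Let $\bar G$ be the average of $G_z$ over $z\in Z$, and define
\[
\beta(Q)=\int_Z\ \max_{\text{intervals }J\subseteq I}\Big|\int_J(G_z-\bar G)\,dx\Big|\,dz .
\]
We can estimate $\beta(Q)$ within $\delta\lambda$ by sampling. Take $\tO(1+w^2/\delta^2)$ random values of $z$. For each, estimate the indefinite integrals of $G_z$ and $\bar G$ from the same number of random points. Hoeffding's inequality, with a union bound over a fine grid of endpoints, gives the required accuracy with high probability. The time is
\begin{equation}\label{eq:betatime}
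\tO(1+w^4/\delta^4)\le\tO\big((\lambda/\delta)^{4/3}\big).
\end{equation}
Call $Q$ \emph{heavy} if its estimate exceeds $2\delta\lambda$, and \emph{light} otherwise. We assume that all estimates are accurate. Thus light tubes have $\beta\le3\delta\lambda$. Heavy tubes have $\beta\ge\delta\lambda$, and in particular $w=\Omega(\delta)$.

\begin{lemma}\label{lem:light}
Let $Q=(I,\ell)$ be light and let $J\subseteq I$ be an interval. There is an affine functional that agrees with $W_J(g)$ within $6\delta\lambda$ for all convex functions and lines $g$ with $|g-\ell|\le30w$ on $J$.
\end{lemma}
\begin{proof}
The function $\zeta=(g-\ell)/\cos(x-c)$ takes values in $Z$, and
$W_J(g)-W_J(\ell)=\int_J\int_0^{\zeta(x)}G_z(x)\,dz\,dx$.
Since $\zeta$ is convex in the chart at $c$, each set $\{\zeta>z\}$ or $\{\zeta<z\}$ consists of at most two intervals. So replacing $G_z$ by $\bar G$ changes the integral by at most $2\beta(Q)$. The result, $\int_J\bar G\zeta$, is affine in $g$.
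\end{proof}

A family of tubes is \emph{sparse} if it has $\tO(\gamma/\delta^2)$ members for each $(\lambda,w)$. For example, the family of all tubes with $w=w_*(\lambda)$ is sparse.

\begin{lemma}\label{lem:heavy}
The heavy tubes form a sparse family.
\end{lemma}
\begin{proof}
Fix $\lambda$, $w$ and one of the $O(1/\lambda)$ intervals $I$. In the chart at $c$, the interval becomes an interval $I_0$ of length $\Theta(\lambda)$, and the axes become functions $a+bt$ with $a\in w\Z$ and $b\in\gamma\Z$. Let $\varphi(t,u)=\cos^3(x-c)F(x,u\cos(x-c))$, so that $\int\varphi^2\,du=O(1)$ for every $t$. For an interval $J\subseteq I_0$ put $R_J(u,b)=\int_J\varphi(t,u+bt)\,dt$. Then $R_J(a+z,b)$ is the integral of $G_z$ over the corresponding part of $I$.

We first show that, for $|h|\le1000w$,
\begin{equation}\label{eq:radon}
\sum_{b\in\gamma\Z}\int|R_J(u+h,b)-R_J(u,b)|^2\,du=O(\lambda|J|).
\end{equation}
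By Plancherel's theorem in $u$, the left side is
\[
\frac1{2\pi}\int|e^{i\eta h}-1|^2\sum_{b\in\gamma\Z}\Big|\int_J\hat\varphi(t,\eta)e^{i\eta bt}\,dt\Big|^2d\eta .
\]
Periodize in $t$ with period $P=2\pi/(\gamma|\eta|)$. By Parseval and Cauchy--Schwarz, the inner sum is at most $(|J|+P)\int_J|\hat\varphi(t,\eta)|^2dt$. Since $|e^{i\eta h}-1|^2\le\min(4,2|\eta h|)$, its product with $|J|+P$ is $O(\lambda)$. This proves~\eqref{eq:radon}.

Bisect $I_0$ repeatedly to depth $\lceil\log_2(1/\delta)\rceil$, and let $\mathcal D$ be the set of all intervals obtained. Every subinterval of $I_0$ is a disjoint union of $O(\Lambda)$ members of $\mathcal D$ and a remainder of length $O(\delta\lambda)$. The remainders contribute $O(w\delta\lambda)\le\delta\lambda/2$ to $\beta$. By Cauchy--Schwarz, a heavy tube therefore satisfies
\[
(\delta\lambda)^2\le O(\Lambda)\int_{|h|\le1000w}\int_Z\sum_{J\in\mathcal D}|R_J(a+z+h,b)-R_J(a+z,b)|^2\,dz\,dh .
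\]
The sets $a+Z$ have bounded overlap. By~\eqref{eq:radon}, the right sides sum over $a$ and $b$ to $O(\Lambda^2w\lambda^2)$. Hence $O(\Lambda^2w/\delta^2)$ tubes over $I$ are heavy.
\end{proof}

We build the reference tubes with two operations.

\subparagraph{Refinement.}
The \emph{children} of a tube $(I,\ell)$ are the $O(1)$ tubes over $I$ with the same scale, half the width, and an axis within $2w$ of $\ell$ on $I$. To form $\Refine(\cF)$, take the members of $\cF$ with $w\le w_*(\lambda)$ and all tubes with $w=w_*(\lambda)$. Then repeatedly add the children of heavy members.

If a tube fits a segment, so does one of its children. Hence every segment is fitted by a light member of $\Refine(\cF)$. Moreover, this member can be chosen no wider than any given member of $\cF$ that fits the segment.

\subparagraph{Neighborhoods.}
A tube $Q_2=(I_2,\ell_2)$ is \emph{near} $Q_1=(I_1,\ell_1)$ if
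\[
w_1\le\Lambda^3w_2,\qquad \gamma_1\le\Lambda^3\gamma_2,\qquad \|\ell_1-\ell_2\|\le\Lambda^3\gamma_2,
\]
and some \emph{witness} $x\in I_2$, at distance at most $4\lambda_1$ from $I_1$, has $|\ell_1(x)-\ell_2(x)|\le\Lambda^3w_2$. Let $\cF^+\supseteq\cF$ consist of all tubes near a member of $\cF$.

\begin{definition}[Reference tubes and polygons]
Let $\cA=\Refine(\emptyset)$. The set $\cR$ of \emph{reference tubes} consists of the light members of $\Refine(\cA^{++})$ whose axes have norm at most $18$. A \emph{reference polygon} has values in $[1.9,16.1]$ and vertices on columns, and each of its edges is fitted by a reference tube whose resolution is at most $1/\Lambda$ times the smaller of the turns at the ends of the edge.
\end{definition}

\begin{lemma}\label{lem:count}
The set $\cR$ has $\tO(\delta^{-4/3}\lambda^{-2/3})$ tubes of scale $\lambda$, and is computable in time $\tO(\delta^{-8/3})$.
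\end{lemma}
\begin{proof}
Refinement preserves sparsity by Lemma~\ref{lem:heavy}. Given $Q_1$ and $(\lambda_2,w_2)$, there are $\tO(1+\lambda_1/\lambda_2)$ tubes near $Q_1$. If there are any, then $\gamma_1(1+\lambda_1/\lambda_2)=\gamma_1+w_1/\lambda_2\le2\Lambda^3\gamma_2$. All widths that occur are $\Omega(\delta/\Lambda^6)$, so there are $O(\Lambda^2)$ pairs $(\lambda,w)$. Thus taking neighborhoods also preserves sparsity.

For each $(\lambda,w)$, a sparse family has $\tO(\min(w^{-2},w/(\lambda\delta^2)))\le\tO(\delta^{-4/3}\lambda^{-2/3})$ members. Listing neighborhoods takes time $\tO(\delta^{-2})$. By~\eqref{eq:betatime}, classifying the tubes takes time $\tO(\delta^{-8/3})$.
\end{proof}

\subsection{The reference graph and the algorithm}

The dynamic program follows lines and may jump from one to the next. If the line changes by $d$ at $x$, it pays for the \emph{defect}
\[
\dft(d,x)=\|d\|-d'(x)\ \ge0 .
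\]
The defect is at most $2\|d\|$, and it is at most $d(x)^2/(2d'(x))$ when $d'(x)>0$. In particular, it vanishes at a vertex of a polygon.

\begin{lemma}\label{lem:repair}
Let $x_0\le\dots\le x_N=x_0+2\pi$. Let $\ell_1,\dots,\ell_N,\ell_{N+1}=\ell_1$ be lines of norm at most $20$, with $\ell_i\ge1$ on $[x_{i-1},x_i]$. Let $u$ equal $\ell_i$ on $(x_{i-1},x_i)$, and put $g=\max_i\ell_i$. Then, for an absolute constant $C_0$,
\[
\int|g-u|\le C_0\sum_j\dft(\ell_{j+1}-\ell_j,x_j).
\]
\end{lemma}
\begin{proof}
Put $d_j=\ell_{j+1}-\ell_j$. If $\ell_i(x)>u(x)$, then $x$ and $[x_{i-1},x_i]$ both lie in the arc $\{\ell_i\ge1\}$, which is shorter than $\pi-0.1$. Telescoping along this arc gives
\[
0\le g-u\le\sum_j\Big((d_j)_-\,\mathbf 1_{[x_j,\,x_j+\pi-0.1]}+(d_j)_+\,\mathbf 1_{[x_j-\pi+0.1,\,x_j]}\Big).
\]
Write $d_j=a\sin(x-z)$ with $a\ge0$ and $|z-x_j|\le\pi$. Its defect is $a(1-\cos(z-x_j))$. If $|z-x_j|\le0.1$, the $j$th summand is supported between $x_j$ and $z$, and its integral equals the defect. Otherwise the integral is at most $4a$ and the defect is $\Omega(a)$.
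\end{proof}

\subparagraph{Weights of lines.}
Draw $\tO(\delta^{-5/2})$ uniform points of $\T\times[0,20]$ and weight them by $F$. Divide each interval between consecutive columns into parts of length $\Theta(\delta)$. Move each point to the middle abscissa of its part, and sort each part by $y$. The normalized weight of the points over $J$ and below $\ell$ is our estimate $\tW_J(\ell)$.

For lines of bounded norm, moving the points introduces a bias of $O(\delta|J|)$. By Bernstein's inequality, since $|J|\ge\sqrt\delta$ for distinct columns, with high probability
\begin{equation}\label{eq:est}
|\tW_J(\ell)-W_J(\ell)|=O(\delta|J|)
\end{equation}
for all intervals between columns and all the polynomially many lines used below. For one line, we can tabulate the prefix sums of $\tW$ over the columns in time $\tO(1/\delta)$.

\medskip
Let $C_1$ be a large constant, and let $C_2$ be large in terms of $C_1$. Let $\xi(\lambda)$ be the largest dyadic length not exceeding $\max(\sigma,\delta^{1/6}\lambda^{5/6})$. If $\xi(\lambda)>\sigma$, then $\lambda>\delta^{2/5}$ and $\xi(\lambda)\le\delta^{1/10}\lambda$.

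\subparagraph{Nodes.}
Let $\xi$ be a dyadic length and let $\gamma=2^j/\pi\le1$ be a resolution. A \emph{node of type $(\xi,\gamma)$} is a pair $(x,\ell)$ with
\[
x\in\xi\Z,\qquad \ell(x)\in\xi\gamma\Z,\qquad \ell'(x)\in\gamma\Z,\qquad \ell(x)\ge1,\qquad\|\ell\|\le20.
\]
The \emph{reference graph} contains all nodes with $\xi\gamma\ge\delta^{9/10}/4$, which we call \emph{coarse}. For every reference tube $Q=(I,\ell_Q)$, it also contains the \emph{nodes of $Q$}. These are the nodes of types $(\xi(\lambda),\gamma)$, for $\gamma\ge\gamma_Q$, such that
\[
x\in I,\qquad \|\ell-\ell_Q\|\le C_2\gamma,\qquad |\ell(x)-\ell_Q(x)|\le w+\xi(\lambda)\gamma .
\]

\subparagraph{Short arcs.}
Consider nodes $(x_1,\ell_1)$ and $(x_2,\ell_2)$ of types $(\xi_1,\gamma_1)$ and $(\xi_2,\gamma_2)$. Put $\xi=\max(\xi_1,\xi_2)$ and $d=\ell_2-\ell_1$. There is an arc from the first to the second if $\ell_1\ge1$ on $[x_1,x_2]$ and
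\[
\tfrac12\le\tfrac{\gamma_1}{\gamma_2}\le2,\quad 0\le x_2-x_1\le2\xi,\quad \|d\|\le C_2\gamma_1,\quad |d(x_2)|\le C_2\gamma_1\xi,\quad d'(x_2)>0 .
\]
The arc follows $\ell_1$ to $x_2$ and switches to $\ell_2$. Its weight is $\tW_{[x_1,x_2]}(\ell_1)-C_0\dft(d,x_2)$.

\subparagraph{Long arcs.}
A node of $Q$ with $\gamma=\gamma_Q$ is an \emph{entry} if $(\ell-\ell_Q)'(x)\le-C_1\gamma_Q/2$, and an \emph{exit} if $(\ell-\ell_Q)'(x)\ge C_1\gamma_Q/2$. There is an arc from each entry $(x_1,\ell_1)$ of $Q$ to each exit $(x_2,\ell_2)$ of $Q$ with $x_2-x_1\ge\lambda/4$. Over $J=[x_1,x_2]$ it follows the line $k$ with $k(x_i)=\ell_i(x_i)$ for $i=1,2$.

We have $|k-\ell_Q|\le30w$ on $J$ and $\|k-\ell_Q\|=O(\gamma_Q)$. Since $C_1$ is large, the switches from $\ell_1$ to $k$ and from $k$ to $\ell_2$ have zero defect. The line $k$ is an affine combination, with bounded coefficients, of
\[
\ell_Q,\qquad \ell_Q+w\cos(x-c),\qquad \ell_Q+\gamma_Q\sin(x-c).
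\]
The weight of the arc is the same combination of the three values of $\tW_J$. It is an affine function of $k(x_1)$ and $k(x_2)$. By Lemma~\ref{lem:light} and~\eqref{eq:est}, this function equals $W_J(k)\pm O(\delta|J|)$ for all real heights within $2w$ of the axis.

\subparagraph{Starts.}
A \emph{start} with direction $\phi$ is a pair $(x_0,\ell_0)$ with $\ell_0=\rho\cos(x-\phi)$ such that, for some dyadic length $\xi_0$,
\[
x_0\in\xi_0\Z\qquad\text{and}\qquad\rho\in(\delta/\xi_0)\Z\cap[1,20].
\]
Each direction has $\tO(1/\delta)$ starts. Given a start, cut the graph open along $[x_0,x_0+2\pi]$ and add a source and a sink. The source has an arc to every node $(x,\ell)$ with $\ell_0\ge1$ on $[x_0,x]$, of weight $\tW_{[x_0,x]}(\ell_0)-C_0\dft(\ell-\ell_0,x)$. Symmetrically, an arc to the sink switches from $\ell$ to $\ell_0$ at $x$ and follows $\ell_0$ to $x_0+2\pi$.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
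\textbf{Algorithm 1} (for Proposition~\ref{prop:round}).
\begin{enumerate}
\item Compute $\cR$ and the reference graph, keeping the long arcs implicit.
\item Draw $\lceil\Lambda\rceil$ uniform directions. Compute the estimates $\tW$.
\item For every start with one of these directions, find a maximum-weight path from the source to the sink.
\item Return the largest weight $V$ found, and the maximum $g$ of the lines on that path.
\end{enumerate}}}
\end{center}

\subsection{Existence of a near-optimal reference polygon}

\begin{lemma}\label{lem:polygon}
If $g^*$ is as in Proposition~\ref{prop:round}, some reference polygon $g$ has $W(g)\ge W(g^*)-O(\delta)$.
\end{lemma}
\begin{proof}
Let $g_0$ be the polygon that interpolates $g^*$ at the columns. On an interval $J$ between consecutive columns, $0\le g_0-g^*=O(\sigma\mu_{g^*}(J))$. Hence $W(g_0)\ge W(g^*)-O(\delta)$.

\textbf{Step 1: a neighborhood on which $W$ is nearly affine.}
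For a dyadic interval $I$ of length at most $\pi/8$, let $\sag(I)$ be the largest gap on $I$ between $g_0$ and its chord over $I$. This quantity is monotone under inclusion. Choose a light tube $Q_I\in\cA$ that fits this chord, and let $\omega(I)$ be its width.

Begin with the sixteen \emph{roots} of length $\pi/8$, and bisect $I$ whenever $\sag(I)>\omega(I)$. The process stops at length $\sigma$ at the latest. Call the final intervals \emph{pieces}. For a piece $I$ with parent $\hat I$ put $w_I=\min(\omega(I),\sag(\hat I))$; for a root piece put $w_I=\omega(I)$. Let $w(x)$ be the least $w_I$ with $x\in I$, and let $\|u\|_w=\sup|u(x)|/w(x)$.

Let $\mathcal B$ be the compact set of polygons $g$ with vertices on columns and $\|g-g_0\|_w\le1$. They have values in $[1.9,16.1]$, so their edges have length at most $2\arccos(1.9/16.1)<2.95$. On each piece $I$ they stay within $3\omega(I)$ of the axis of $Q_I$. Summing Lemma~\ref{lem:light} over the pieces gives an affine functional $L$ with $L(g_0)=0$ and
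\[
W(g)=W(g_0)+L(g)\pm O(\delta)\qquad(g\in\mathcal B).
\]
By the optimality of $g^*$, we have $L\le C_3\delta$ on $\mathcal B$ for a constant $C_3$. Let $g_1\in\mathcal B$ maximize $L(g)-20C_3\delta\|g-g_0\|_w$. Comparison with $g_0$ gives $L(g_1)\ge0$ and $\|g_1-g_0\|_w\le1/20$.

\textbf{Step 2: deleting shallow corners.}
Let $p<q<r$ be consecutive vertices with $r-p\le3$, and let $\alpha$ be the turn at $q$. Deleting $q$ replaces its edges by the chord over $[p,r]$. This adds a \emph{tent} to the polygon. On $[p,q]$ the tent equals
\begin{equation}\label{eq:tent}
\alpha\,\frac{\sin(x-p)\sin(r-q)}{\sin(r-p)},
\end{equation}
and the formula on $[q,r]$ is symmetric. Call $q$ \emph{deletable} if $r-p\le3$ and its tent has $\|\cdot\|_w\le1/(20\Lambda)$.

Starting from $g_1$, delete in each round a maximal set of pairwise nonadjacent deletable vertices. Deleting a vertex only enlarges the tents of its neighbors, so no new vertex becomes deletable. Each round removes at least a third of the deletable vertices. After at most $\Lambda$ rounds we reach a polygon $g_2$ with none, and $\|g_2-g_1\|_w\le1/20$.

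Every vertex of $g_2$ is a vertex of $g_1$. So for small $t>0$ the function $g_1+t(g_1-g_2)$ has nonnegative turns and lies in $\mathcal B$. The choice of $g_1$ now gives $L(g_1)-L(g_2)\le C_3\delta$. Therefore $W(g_2)\ge W(g^*)-O(\delta)$.

\textbf{Step 3: $g_2$ is a reference polygon.}
Each piece $I$ has two properties.
\begin{enumerate}
\item[(a)] Some tube $T\in\cA$ of scale $|I|$ or $2|I|$ and width at most $w_I$ has an interval containing $I$ and an axis $\ell_T$ within $3w_I$ of $g_2$ on $I$. Take $T=Q_I$ if $w_I=\omega(I)$, and $T=Q_{\hat I}$ otherwise.
\item[(b)] If $I$ is not a root, then $g_2$ is somewhere at least $w_I/2$ below its chord over $\hat I$. In particular, $\hat I$ contains a vertex of $g_2$. This holds because $w(x)\le\sag(\hat I)$ on $\hat I$, so that $|g_2-g_0|\le\sag(\hat I)/10$ there.
\end{enumerate}

Let $e$ be an edge of $g_2$, and let $q$ be its endpoint with the smaller turn $\alpha$. Every edge is fitted by a reference tube, and reference tubes have resolution at most $\delta^{1/3}\le1/(2\Lambda)$. So we may assume $\alpha<1/2$. Let $Q_e$ fit $e$ and have resolution in $(\alpha/(2\Lambda),\alpha/\Lambda]$. It suffices to prove $Q_e\in\cA^{++}$, since refinement then supplies a light tube that is no wider.

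Let $p<q<r$ be the neighbors of $q$. The line of either edge at $q$ is at least $1.4$ on $[p,r]$, so $r-p\le3$. Put $d=\min(q-p,r-q)$ and $v=\alpha d$. The width of $Q_e$ is at least $v/(2\Lambda)$. Since $q$ is not deletable, its tent exceeds $w_I/(20\Lambda)$ at a point $x$ of some piece $I$. By symmetry assume $x\in(p,q]$. By~\eqref{eq:tent},
\begin{equation}\label{eq:block}
w_I=O(\Lambda v)\,\frac{x-p}{q-p}.
\end{equation}
Let $T$ be the tube from (a).

\emph{Case 1: $|I\cap[p,q]|\ge(x-p)/8$.} Let $k$ be the line of the edge over $[p,q]$. By (a) and~\eqref{eq:block}, both $\gamma_T$ and $\|k-\ell_T\|$ are $O(w_I/(x-p))=O(\Lambda v/(q-p))$. Let $Q_1$ fit this edge and have width in $(v/2,v]$. Then $Q_1$ is near $T$, with witness $x$. The resolution of $Q_1$ is at most $\alpha$, and its axis differs from that of $Q_e$ by $O(\alpha)$ in norm. At $q$ the two axes differ by at most the sum of the widths. So $Q_e$ is near $Q_1$, with witness $q$.

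\emph{Case 2: $|I\cap[p,q]|<(x-p)/8$.} Then $p\notin I$. If $q\notin I$, then $I\subset(p,q)$ and $|I|<(x-p)/8$. So $I$ is not a root and $p\notin\hat I$, and (b) gives $q\in\hat I$. In either event $q$ is within $|I|$ of $I$. By (a), extrapolating along the edge if $q\notin I$, we get $|\ell_T(q)-g_2(q)|=O(w_I)=O(\Lambda v)$.

Next, $w_I/|I|=O(\Lambda\alpha)$. If $|I|\ge d/8$, this follows from~\eqref{eq:block}. Otherwise $I$ is not a root and $q$ is the only vertex in $\hat I$, so (b) gives $w_I=O(\alpha|I|)$. Finally, $I$ overlaps one of the two edges at $q$ in length at least $\min(|I|/2,d)$. By (a), $\ell_T$ is within $O(\Lambda\alpha)$ in norm of the line of that edge, and hence of both lines. So $Q_e$ is near $T$, with witness $q$.
\end{proof}

\subsection{Error analysis}

A path from the source to the sink describes a function $u$ as in Lemma~\ref{lem:repair}. Its weight is at most $W(u)+O(\delta)$ minus $C_0$ times its total defect. By that lemma, the weight is at most $W(g)+O(\delta)$. This proves Part~1 of Proposition~\ref{prop:round}. Part~2 follows from Lemma~\ref{lem:polygon} and the next lemma.

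\begin{lemma}\label{lem:path}
Let $g$ be a reference polygon. With constant probability over a uniform direction $\phi$, some start with direction $\phi$ has a path of weight at least $W(g)-O(\Lambda\delta)$.
\end{lemma}
\begin{proof}
The \emph{loss} of an arc over an interval $J$ is $W_J(g)$ minus its weight. We omit the errors~\eqref{eq:est}, whose sum is $O(\delta)$. A short arc then loses at most $\int_J|\ell_1-g|$ plus $C_0$ times its defect.

\textbf{Tails.}
Consider an edge with line $k$, scale $\lambda$ and reference tube $Q$. We allow the edge to have been shortened, at a column, by at most $3\%$. Let $q$ be its right end, and let $a\in[\Lambda\gamma_Q/9,33]$ be a parameter. Let $\gamma_*\ge\gamma_Q$ be the resolution with $C_1\gamma_*\in(a/20,a/10]$.

For $\gamma=\gamma_Q,2\gamma_Q,\dots,\gamma_*$, let $\xi_\gamma$ be the largest dyadic length not exceeding
\[
\max\big(\sigma,\ \min(\xi(\lambda),\sqrt{\delta\lambda/\gamma})\big).
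\]
Let $x_\gamma$ be the last multiple of $\xi_\gamma$ not exceeding $q$. Define a node $(x_\gamma,\ell_\gamma)$ of type $(\xi_\gamma,\gamma)$ by rounding the height $k(x_\gamma)$ and the slope $k'(x_\gamma)+C_1\gamma$, each in either direction. If $\xi_\gamma=\xi(\lambda)$, this is a node of $Q$. Otherwise $\lambda>\delta^{2/5}$ and
\[
\xi_\gamma\gamma\ge\frac{\delta\lambda}{4\xi_\gamma}\ge\tfrac14\delta^{5/6}\lambda^{1/6}\ge\tfrac14\delta^{9/10},
\]
so the node is coarse. The first node is an exit of $Q$, because $\gamma_Q\le(\delta/\lambda)^{2/3}$ implies $\xi_{\gamma_Q}=\xi(\lambda)$.

Whenever $\xi_\gamma\le\xi=O(\delta^{1/6})$ and $|x-q|\le\xi$,
\begin{equation}\label{eq:tail}
|(\ell_\gamma-k)(x)|=O(C_1\gamma\xi),\qquad(\ell_\gamma-k)'(x)=(C_1\pm2)\gamma .
\end{equation}
So consecutive nodes are joined by short arcs, each with loss $O(\gamma\xi_\gamma^2)=O(\delta\lambda+\delta\gamma)$. We call this path the \emph{right tail} with parameter $a$. Its total loss is $O(\delta(\Lambda\lambda+a))$. The \emph{left tail} is its mirror image, and ends at an entry of $Q$.

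\textbf{Edges and vertices.}
The entry and the exit of an edge are at least $\lambda/4$ apart, so a long arc joins them. Its weight is affine in the two heights. We round each height in a direction that does not decrease the weight. The long arc then loses $O(\delta\lambda)$.

At a vertex with turn $\alpha$, use the parameter $a=\alpha$ for both adjacent tails. They have the same $\gamma_*$. Let $\xi$ be the larger of their two values of $\xi_{\gamma_*}$. By~\eqref{eq:tail}, within $\xi$ of the vertex the difference $d$ of their outermost lines has $|d|=O(\alpha\xi)$ and $\alpha/2\le d'\le\alpha$. A short arc therefore joins the tails. Its loss $O(\alpha\xi^2)$ is within the bound for the two tails.

\textbf{The start.}
The coefficient vectors of the lines below $g$ form a convex polygon whose boundary lies between the circles of radii $1.9$ and $16.1$. Its corners are the lines of $g$, and its side lengths are the turns of $g$. Let $\ell^*=\rho^*\cos(x-\phi)$ be its boundary point in direction $\phi$. Radial projection onto this boundary has bounded distortion. So with constant probability $\ell^*$ is in the middle third of a side, and we assume this. Then $\ell^*$ touches $g$ at a vertex $q^*$.

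The set $S=\{x:g(x)\le(\rho^*+h)\cos(x-\phi)\}$ is an interval. Choose $h>0$ with $h|S|=\delta$. Since $|S|=\Omega(h)$, we have $h=O(\sigma)$, and $\cos(x-\phi)\ge1/9$ on $S$. Let $p^-\le p^+$ be the first and last vertices in $S$. Let $\xi_0$ be the largest dyadic length not exceeding $\max(\sigma,|S|/100)$.

If $[p^-,p^+]$ contains a multiple of $\xi_0$, let $x_0$ be one. Otherwise one of the two edges adjacent to this interval covers at least a third of $S$. Let $x_0$ be the nearest multiple of $\xi_0$ on that edge, and shorten the edge to end at $x_0$. This removes at most $3\%$ of it. Round $\rho^*$ to obtain a start $(x_0,\ell_0)$ with $\|\ell_0-\ell^*\|=O(h)$. The path skips the edges inside $[p^-,p^+]$. Following $\ell_0$ within $S$ loses $O(h|S|)=O(\delta)$.

We describe the connection to the source; the sink is symmetric. Let $k$ be the line of the edge leaving $p^+$, and put $a=\|k-\ell^*\|$. Then $a$ is at least one ninth of the turn at $p^+$. For $p^+=q^*$ this follows from the choice of $\phi$. Otherwise, in the chart at $\phi$, the line $\ell^*$ is horizontal and both edges at $p^+$ have nonnegative slope. Their slopes differ by $\cos(p^+-\phi)$ times the turn, which proves the bound. So this edge has a left tail with parameter $a$. Let $(x_*,\ell_*)$ be its first node, and put $\xi=\xi_{\gamma_*}$.

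The function $k-\ell^*$ is at most $0$ at $q^*$, is at least $h/9$ at the right end of $S$, and lies in $[0,h]$ where the edge begins. The first two facts give $a\ge h/(9|S|)$, so $h^2/a=O(\delta)$. From the beginning of the edge to $x_*$ we have $|k-\ell_0|=O(h+a\xi)$, so following $\ell_0$ there loses $O(h^2/a+a\xi^2)$. If $a$ exceeds a large constant times $h$, then $(\ell_*-\ell_0)'(x_*)\ge a/2$, and the defect obeys the same bound. Otherwise $h=O(\delta)$, and the defect is at most $2\|\ell_*-\ell_0\|=O(\delta)$.

The scales of the edges sum to $O(1)$, and so do the turns. The total loss is $O(\Lambda\delta)$.
\end{proof}

\subsection{Wrapping up: running time, proof of Theorem~\ref{thm:main}, and learning}

\subparagraph{Running time of Algorithm 1.}
There are $\tO(\delta^{-9/5})$ coarse nodes. A reference tube has $\tO(m^2)$ nodes, where $m=\lambda/\xi(\lambda)$. By Lemma~\ref{lem:count}, the sum of $m^2$ over the tubes of scale $\lambda$ is
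\begin{equation}\label{eq:size}
\tO\Big(\delta^{-4/3}\lambda^{-2/3}\min\big(\lambda^2/\delta,\ (\lambda/\delta)^{1/3}\big)\Big)\le\tO(\delta^{-9/5}),
\end{equation}
with the worst case at $\lambda=\delta^{2/5}$. Given the endpoint of a short arc with the smaller $\xi$ and the type of the other endpoint, there are $O(1)$ choices for the latter. So there are $\tO(\delta^{-9/5})$ nodes and short arcs, and all the estimates $\tW$ take time $\tO(\delta^{-14/5})$.

For each start, process the nodes by increasing $x$, and within a column by increasing slope. This is a topological order. We handle the long arcs of a tube together. For fixed columns $x_1,x_2$, their weights have the form $a_0+a_1y_1+a_2y_2$, where $y_1,y_2$ are the two heights. When the $O(m)$ entries at $x_1$ have their final values, compute the upper convex hull of the points (height, value). For each later $x_2$, binary search on this hull finds the best entry. At $x_2$ we thus have $O(m)$ affine functions of $y_2$, and we evaluate their upper envelope at the $O(m)$ exits.

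This costs $\tO(m^2)$ per tube. By~\eqref{eq:size}, each of the $\tO(1/\delta)$ starts takes time $\tO(\delta^{-9/5})$. This proves Proposition~\ref{prop:round}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s=\Theta(\eps^{-2})$ samples, where $s$ is a perfect square, and replace each by a uniform point of its pixel. The convex subsets of $[0,1]^2$ have $L_2$ bracketing entropy $O(1/\eta)$ at radius $\eta$ under the uniform measure~\cite[Corollary 2.7.9]{VW}. By the bracketing maximal inequality~\cite[Theorem 2.14.2]{VW}, the supremum over convex $K$ of the deviation of the fraction of black samples in $K$ from its mean has expectation $O(s^{-1/2})$. The same holds for white samples.

Divide the square into $s$ equal square cells. On each cell let $f$ be the number of black samples minus the number of white samples, and let $f=0$ outside the square. The cells meeting the boundary of a convex set lie between two nested convex sets whose areas differ by $O(s^{-1/2})$. So, with probability at least $0.9$,
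\[
|f|\le\Lambda,\qquad |f(K)-f_M(K)|\le\eps/4\ \text{ for all convex }K,\qquad|\hat b-b_M|\le\eps/4,
\]
where $\hat b$ is the fraction of black samples. From here on we use only $f$.

Let $K^*$ maximize $f$ over convex subsets of the square. If its area is below $\eps/\Lambda^2$, the empty set is optimal within $\eps/\Lambda$. Otherwise we make $K^*$ round. Consider ellipses whose semiaxes $a\ge b$ are powers of two, with $a=O(1)$ and $A:=4ab\ge\eps/\Lambda^2$. Take their directions from a grid of spacing $cb/a$, and their centers from an aligned $ca\times cb$ grid, for a small constant $c$. This gives $O(b^{-2})=O(A^{-2})$ ellipses for each $(a,b)$.

By John's theorem, some ellipse $E_0$ has $\frac12E_0\subseteq K^*\subseteq E_0$, with dilation about its center. Enlarge its axes by factors in $[1.5,3)$, and round its direction and center. This gives a member $E$ of our family with $\frac18E\subseteq K^*\subseteq E$.

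For each $E$ in the family, change coordinates affinely so that $E$ is the disk of radius $1/2$ about the origin. Put $F=-y^{-3}f/\Lambda$ for $1\le y\le20$. Then
\[
f(K_g)=f(2E)+A\Lambda\,W(g)\qquad(1\le g\le20).
\]
Run Algorithm~1 with the largest allowed $\delta\le\eps/(A\Lambda^6)$, and estimate $f(2E)$ within $A\Lambda\delta$ from $\tO(\delta^{-2})$ evaluations of $f$. Give the resulting set the score $f(2E)+A\Lambda V$, using this estimate, and give the empty set the score $0$.

With high probability, no score exceeds the weight of its set by more than $O(\eps/\Lambda)$. For the ellipse found above, Part~2 of Proposition~\ref{prop:round} applies. So the best score is $f(K^*)\pm O(\eps/\Lambda)$. Return $\hat b$ minus the best score. By~\eqref{eq:dist}, this is $d_M\pm\eps$. Each of the $O(\Lambda^2)$ pairs $(a,b)$ takes time $\tO(A^{-2}(A/\eps)^{14/5})\le\tO(\eps^{-14/5})$.
\end{proof}

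\begin{corollary}
Convex subsets of the square, and convex images with $n\ge C/\eps$, have a proper agnostic learner under the uniform distribution that takes $O(\eps^{-2})$ samples and runs in time $\tO(\eps^{-14/5})$.
\end{corollary}
\begin{proof}
Output the polygon with the best score. By the estimates above, its error exceeds the optimum by at most $\eps$. For random $\pm1$ labels on the square, replace $f_M$ by the conditional mean of the label.
\end{proof}

\section{Hardness of Distance Approximation in Quadratic Time}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every small constant $\eta>0$ there is a randomized reduction with the following properties. Given a graph $G$ with $\nu$ vertices, it runs in time $O(\nu^{9/2+\eta})$. It produces numbers $d_0$ and $\eps=\Omega(\nu^{-7/3-\eta})$, and a data structure that answers pixel queries to an image $M$ of side $\nu^{O(1)}$ in time $O(\log\nu)$. With probability at least $0.9$, we have $d_M<d_0-\eps$ if $G$ has a 5-clique, and $d_M>d_0+\eps$ otherwise.
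\end{theorem}

Add isolated vertices so that $\nu=N^6$ for a large integer $N$. In this section, $\alpha=N^{-4}$ and $B=\lceil N^{\eta/2}\rceil$.

\subsection{Drawing a graph around the origin}

A \emph{drawing} is a directed graph whose layers sit at positions $x_0<\dots<x_L=x_0+2\pi$, with the last layer equal to the first. Each vertex $u$ has a \emph{state}, consisting of a height $y_u$ and a slope $\theta_u$. An arc $uv$ joins consecutive layers $j$ and $j+1$, and spans the \emph{slab} $[x_j,x_{j+1}]$. Its \emph{chord} is the line through $(x_j,y_u)$ and $(x_{j+1},y_v)$.

\begin{lemma}\label{lem:drawing}
In time $\tO(N^{18})$ one can construct a drawing with $L=O(N^4)$, slabs of length at most $\pi/10$, heights in $[3,7]$ and bounded slopes, such that with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] it has a cycle of length $L$ if and only if $G$ has a 5-clique;
\item[(b)] for each arc $uv$ with chord $\ell$, both $\ell'(x_j)-\theta_u$ and $\theta_v-\ell'(x_{j+1})$ are positive and $\Theta(\alpha)$;
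\item[(c)] each layer has a number $h\in\{N^{-8},N^{-9}\}$ such that every $h\times\alpha$ box contains $O(\log N)$ of its states;
\item[(d)] both layers of a slab of length $\lambda$ have $h=O(\alpha\lambda)$ and $\lambda h^3=\Omega(N^{-28})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $\T$ into five stages. Each consists of four intervals of length $\pi/10$: a \emph{transport}, a \emph{fan}, a \emph{test}, and a second \emph{fan}. Let $\kappa$ equal $20$ on the transports and $0$ elsewhere. The function
\[
\Gamma(x)=\frac1{2\sin(\pi/5)}\int_0^{2\pi/5}\cos(u-\pi/5)\,\kappa(x-u)\,du
\]
satisfies $\Gamma''+\Gamma=\kappa$ and $4<\Gamma<6$. On the fans and the test of a stage, it is one line.

Fix a stage. For each vertex $z\in[\nu]$ of $G$, obtain $\ell_z$ by adding to the coefficients of that line the $z$th point of an $N^3\times N^3$ grid. The grid has a corner at the origin and spacing $c_1N^{-3}$, for a small constant $c_1$. On a fan that meets the test at $x_e$, put $\Gamma_z=\ell_z+C_4N^{-3}(1-\cos(x-x_e))$, for a large constant $C_4$.

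\textbf{The graph.}
At the outer end of the first fan, place a vertex $(a,z)$ for all $a,z\in[\nu]$. Its state is that of $\Gamma_z$ plus the $a$th point of an $N^5\times N$ grid with spacings $N^{-8}$ and $\alpha$. At the inner end, place vertices $(a,z,i)$ for $|i|=O(N)$, with the state of $\ell_z$ plus $(aN^{-9},i\alpha)$. Join $(a,z)$ to each $(a,z,i)$ by a path. Symmetrically, the second fan has paths from inner vertices $(z,b,i)$ to outer vertices $(z,b)$, with $b$ in the role of $a$. A path across the next transport joins $(z,b)$ to the vertex named $(z,b)$ in the first fan of the next stage. All these paths are internally disjoint.

For every ordered triangle $(a,z,b)$ of $G$, add one arc across the test, from some $(a,z,i)$ to some $(z,b,i')$. Its chord does not depend on $i,i'$, and is within $O(N\alpha)$ of $\ell_z$ in norm. Choose $i,i'$ so that both differences in (b) lie in $[\alpha,2\alpha)$.

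A cycle of length $L$ corresponds to five vertices of $G$ in cyclic order, every three consecutive ones forming a triangle. Any two of five cyclic positions are at distance at most two, so this proves (a).

\textbf{The states along the paths.}
Divide each transport and each fan into $P$ equal slabs, and use the parameters
\[
(P,\rho,h)=(N^4,c_1,N^{-8})\ \text{ on transports},\qquad(P,\rho,h)=(N,N^{-3},N^{-9})\ \text{ on fans}.
\]
Layers shared by a transport and a fan get $h=N^{-8}$. Then (d) holds, and $\rho/P=\Theta(\alpha)$.

For each path, start from $\Gamma$ or $\Gamma_z$ and add the cubic polynomial that gives the correct states at both ends. Then add
\[
\rho\,\mathrm{Re}\Big(\zeta\,t^2(1-t)^2e^{\mathrm i\ln(t/(1-t))}\Big),
\]
where $t\in[0,1]$ parametrizes the interval linearly and $\zeta$ is uniform in the complex unit disk, independently for each path. The vertices of the path take their states from the resulting curve $u$. Both added terms and their first two derivatives are $O(\rho)$. So, by the choice of $c_1$ and $C_4$, the function $u''+u$ is positive and $\Theta(\rho)$. This gives (b).

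At the ends of the intervals, a box with sides at most $\alpha$ contains states for only $O(1)$ values of $z$. Hence (c) holds there. Moreover, at either end an $(\alpha/P)\times\alpha$ box contains the endpoints of $O(\alpha/(Ph))$ paths: $O(1)$ for a transport and $O(N^4)$ for a fan.

Now fix an $h\times\alpha$ box in a layer that is $m\ge1$ slabs from the nearer end. Over these slabs, a curve departs from its tangent line by $O(m^2\alpha/P)$ in height and $O(m\alpha)$ in slope. So only paths from $O(m^3)$ of the end boxes can reach the box. The real and imaginary parts of the function multiplying $\zeta$ have Wronskian $t^3(1-t)^3$. The state of each path is therefore uniform on a region of area $\Theta(\rho^2m^3/P^3)=\Theta(\alpha^2m^3/P)$. The expected number of states in the box is
\[
O\Big(m^3\cdot\frac{\alpha}{Ph}\cdot\frac{h\alpha}{\alpha^2m^3/P}\Big)=O(1).
\]
Chernoff and union bounds give (c).
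\end{proof}

\subsection{From the drawing to an image}

Fix a constant $R$ with $B^{-R}\le N^{-200}$, and call a quantity \emph{negligible} if it is $O(N^{-100})$. We need two fixed, compactly supported, piecewise polynomial functions of class $C^{R+2}$. The first is a probability density $\chi$ on $[1/3,2/3]$. The second, $\psi$, satisfies $\psi\le\psi(0)=1$ and $\int u^i\psi(u)\,du=0$ for $0\le i\le R$. To obtain it, take a bump on $[-1,1]$ with maximum $1$ at $0$ and moments $m_i$. Subtract $\sum_i m_iT^{-i-1}\psi_i(u/T)$, where $T$ is large and the $\psi_i$ are supported in $[1,2]$ and dual to the monomials.

\subparagraph{Separating the vertices.}
In each layer, round the heights down to multiples of $h/B$. Say that two vertices conflict if they now have the same height and their slopes differ by less than $\alpha\log^2N$. By (c), each has $O(\log^3N)$ conflicts. Color the vertices greedily with integers in $[0,B)$, and add $h/B^2$ times the color to each height. Finally, add to each height an independent \emph{jitter}, equal to $h/B^3$ times a sample from $\chi$.

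By (d), property (b) still holds. For all values of the jitters, two vertices of a layer satisfy
\begin{equation}\label{eq:sep}
|\theta_u-\theta_v|\ge\alpha\log^2N\qquad\text{or}\qquad|y_u-y_v|\ge h/(2B^2).
\end{equation}
For a slab, let $w=h/B^4$, using the smaller $h$ of its two layers. By (b), (d) and~\eqref{eq:sep}, the chords of distinct arcs differ by $\Omega(B^2w)$ somewhere on their slab.

\subparagraph{Rewards.}
Put $r=N^{-14}B^{-7}$ and $\tau=r/(\alpha\log N)$. The \emph{turn} of an arc $e=uv$ with chord $\ell_e$ is the sum of the two differences in (b). It equals $\theta_v-\theta_u+\int\ell_e$, where the integral is over the slab. The \emph{reward} $r_e$ is $r$ plus $\tau$ times the turn, so $r\le r_e\le2r$. On a slab $[x_j,x_j+\lambda]$ define
\[
H(x,y)=\sum_{e}\frac{r_e}{\lambda}\,\chi\Big(\frac{x-x_j}{\lambda}\Big)\,\psi\Big(\frac{y-\ell_e(x)}{w}\Big),
\]
summing over its arcs. A line \emph{matches} $e$ if it is within $Bw$ of $\ell_e$ on the whole slab. It can match at most one arc of the slab.

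\begin{claim}\label{cl:reward}
Let $k$ be a line. Up to a negligible error, the integral of $H(x,k(x))$ over a slab equals $r_e$ if $k=\ell_e$, is at most $r_e$ if $k$ matches $e$, and is zero if $k$ matches no arc.
\end{claim}
\begin{proof}
It suffices to show that an unmatched arc contributes $O(B^{-R})$. Put $d=k-\ell_e$. The contribution is zero unless $|d|=O(w)$ somewhere on the slab, and then $\|d\|=\Omega(Bw/\lambda)$. Substitute $u=d(x)/w$, so that $x$ is a constant plus or minus $\arcsin(uw/\|d\|)$. The contribution becomes the integral of $\psi$ against a function whose $R$th derivative is $O(B^{-R})$. Taylor's theorem and the vanishing moments finish the proof.
\end{proof}

\begin{claim}\label{cl:bounded}
With probability $1-o(1)$, $\sup|\partial_yH|=o(1)$.
\end{claim}
\begin{proof}
Fix a point over the middle third of a slab. Condition on the jitters of the layer with the larger $h$, breaking ties arbitrarily. The other jitters are at most $Bw$, so only chords within $O(Bw)$ of the point can contribute. These chords are $\Omega(B^2w)$-separated. Hence their slopes at the point differ by $\Omega(B^2w/\lambda)$, there are $O(\lambda/w)$ of them, and no two share an endpoint.

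Their terms in $\partial_yH$ are therefore independent, and each is $O(r/(\lambda w))$. Each has mean $O(B^{-R})$, since the moments of $\psi'$ vanish and the height of the chord has a density that is smooth at scale $Bw$. By Hoeffding's inequality and (d), the sum is
\[
O\big(r\sqrt{\log N}/\sqrt{\lambda w^3}\big)=O(\sqrt{\log N}/B),
\]
except with probability an arbitrarily large power of $1/N$. Take a union bound over a polynomially fine grid of points.
\end{proof}

\subparagraph{Penalties.}
On each slab put $\Phi(x)=\tau+c_2\lambda^2\sin^2(\pi(x-x_j)/\lambda)$, where $c_2$ is a small constant. Then $\Phi$ is continuously differentiable and $|\Phi''+\Phi|=O(c_2)$. Define $f$ on the square $[-1,1]^2$ by
\[
f=\begin{cases}
-1&\text{if }y<1,\\
y^3(\Phi''+\Phi-\partial_yH)&\text{if }1\le y\le10,\\
1&\text{if }y>10.
\end{cases}
\]
By Claim~\ref{cl:bounded}, $|f|\le1$.

\begin{lemma}\label{lem:gap}
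There is an explicit number $f_0$ such that the maximum of $f(K)$ over convex $K$ is at least $f_0+Lr-o(r)$ if $G$ has a 5-clique, and at most $f_0+Lr-r/3$ otherwise.
\end{lemma}
\begin{proof}
Intersecting $K$ with the unit disk $D$ does not decrease $f(K)$. If $K$ does not contain $D/20$, it misses a constant area of $D/10$, and for small $c_2$ it is worse than $D/10$. So it suffices to consider $K_g$ with $1\le g\le20$. For $10<y\le20$ we have $f\ge y^3(\Phi''+\Phi)$ and $H=0$. Integrating first in $y$, and then by parts in $x$, gives
\[
f(K_g)\le f_0+U(g),\qquad U(g)=\int H(x,g(x))\,dx-\int\Phi\,d\mu_g,
\]
with equality if $g\le10$. Here $f_0=f(D)+\int\Phi=\pi/100+10\int\Phi$.

Suppose that $G$ has a 5-clique. By (b), the chords of the corresponding cycle form a polygon $g$. Its vertices are at the layers, where $\Phi=\tau$, and its total turn is the sum of the turns of the arcs. Claim~\ref{cl:reward} gives $U(g)=Lr\pm o(r)$.

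Now suppose that there is no 5-clique, and let $g$ be arbitrary. Let $k_j$ be the right tangent line of $g$ at the midpoint $m_j$ of $[x_j,x_{j+1}]$. On the middle third $J$ of this slab, $|g-k_j|\le\lambda\mu_g(J)$. By Claim~\ref{cl:bounded}, replacing $g$ by $k_j$ changes the integral of $H$ over the slab by $o(\lambda^2)\mu_g(J)$. This is at most half of $\int_J(\Phi-\tau)\,d\mu_g$.

Put $d_j=k_j-k_{j-1}$ and $\mu_j=\mu_g((m_{j-1},m_j])$. Then $d_j(x)=\int_{(m_{j-1},m_j]}\sin(x-u)\,d\mu_g(u)$. Hence $0\le d_j'(x_j)\le\mu_j$, and $d_j(x_j)^2\le\mu_j\int_{(m_{j-1},m_j]}(u-x_j)^2d\mu_g(u)$. On this interval $\Phi(u)-\tau\ge4c_2(u-x_j)^2$. Therefore
\[
U(g)\le\sum_j\int_{x_j}^{x_{j+1}}H(x,k_j(x))\,dx-\sum_jp_j,\qquad p_j=\tau\mu_j+2c_2\frac{d_j(x_j)^2}{\mu_j},
\]
where $0/0=0$.

Call a slab \emph{matched} if its line $k_j$ matches an arc. Call a layer \emph{good} if both adjacent slabs are matched and the two arcs meet in the same vertex. By (a), the number $b$ of bad layers is at least one. They cut $\T$ into $b$ runs, each of which is a single unmatched slab or a path of matched arcs.

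Consider a path of $m$ matched arcs. The sum of $d_j'(x_j)$ over its interior layers equals the final slope of its last line $k_j$, minus the initial slope of its first, plus the integrals of its lines over their slabs. This is within $O(\alpha)$ of the total turn of its arcs. Since $p_j\ge\tau d_j'(x_j)$, the rewards of the run minus its interior penalties are at most $mr+O(r/\log N)$.

Next, a bad layer between two matched slabs has $p_j\ge r$. This is clear if $\mu_j\ge\alpha\log N$. Otherwise the slopes of the two vertices differ by $O(\alpha\log N)$. By~\eqref{eq:sep}, $|d_j(x_j)|\ge h/(3B^2)$, and so $p_j=\Omega(N^{-14}B^{-4}/\log N)\ge r$.

Every other bad layer borders an unmatched slab. Such a slab earns a negligible reward and borders two layers. Altogether, $U(g)\le Lr-br/2+O(br/\log N)\le Lr-r/3$.
\end{proof}

\subsection{Wrapping up: proof of Theorem~\ref{thm:lower}}

We first make $f$ fast to evaluate. Cover each slab by a grid of cells of side $w/B$. On each cell, store the sum of the degree-$R$ Taylor polynomials of the terms of $\partial_yH$. The error is negligible. An arc affects $O(B^2\lambda/w)=O(N^9B^6)$ cells, and there are $O(N^{18})$ arcs. So the table takes time $\tO(N^{27}B^6)=O(\nu^{9/2+\eta})$.

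Divide $[-1,1]^2$ into $n\times n$ pixels, with $n=N^{100}$. Color each pixel black independently with probability $(1+f)/2$, evaluated at its center from the table. The coin is tossed when the pixel is first queried, and its outcome is stored in a search tree.

The function $f$ is $O(N^{30})$-Lipschitz away from two circles and $O(N^4)$ rays. So for every convex $K$ in the square,
\[
\mathbb E\,\dist(M,M_K)=\frac14\Big(\int\frac{1+f}2-f(K)\Big)\pm o(r).
\]
The integral is explicit, because $\partial_yH$ integrates to zero in $y$. Each row of a convex image is an interval, so there are at most $(n+1)^{2n}$ convex images. By Hoeffding's inequality, with probability $1-o(1)$ all their distances to $M$ are within $o(r)$ of the expectations. By Lemma~\ref{lem:gap}, the values of $d_M$ in the two cases lie on opposite sides of an explicit interval of length $r/12-o(r)$. Let $d_0$ be its midpoint and let $\eps=r/30$. \qed

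\begin{corollary}\label{cor:lower}
Assume that, for every $c'>0$, no randomized combinatorial algorithm detects 5-cliques in $\nu$-vertex graphs in time $O(\nu^{5-c'})$. Then, for every $c>0$, no combinatorial $\eps$-additive distance approximation algorithm for convexity runs in time $\eps^{-15/7+c}(\log n)^{O(1)}$, even with adaptive queries.
\end{corollary}
\begin{proof}
Run such an algorithm on the image from Theorem~\ref{thm:lower} and compare its answer with $d_0$, repeating a constant number of times. For small $\eta$, both $9/2+\eta$ and $(7/3+\eta)(15/7-c)$ are less than $5$.
\end{proof}

\end{document}
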